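\documentclass[10pt,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short construction of the maximal solution]
{A short construction of the maximal solution of the Liouville equation in doubly connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalczyk, Pistoia and Vaira proved that in a smooth, doubly connected planar domain the Dirichlet problem for $\Delta u+\lambda^2e^{\,u}=0$ has solutions which blow up everywhere along a sequence $\lambda_n\to0$, with mass of order $\log\frac1{\lambda_n}$. We give a short, self-contained proof of their theorem. Liouville's formula solves the equation exactly on each side of a closed curve, and the boundary and matching conditions are met by a single contraction in an algebra of absolutely convergent Fourier series.
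\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with solutions of large mass of the Liouville equation
\begin{equation}\label{liu}
\begin{aligned}
\Delta u+\lambda^2e^{\,u}&=0\quad\mbox{in}\ \Omega,\\
u&=0\quad\mbox{on}\ \partial\Omega.
\end{aligned}
\end{equation}
Here $\lambda>0$ is small and $\Omega\subset\R^2$ is a bounded domain whose boundary consists of two disjoint, smooth, simple closed curves.

The mass of a solution is the number $\lambda^2\int_\Omega e^{\,u}\,dx$. As $\lambda\to0$ it tends to $0$ for the minimal solution, and to $8\pi k$ for solutions which develop $k$ bubbles at isolated points. Following Kowalczyk, Pistoia and Vaira \cite{kpv}, solutions whose mass tends to infinity are called \emph{maximal}. Their shape is described by the following function.

\begin{definition}
The harmonic measure of a smooth, simple closed curve $\gamma\subset\Omega$ is the function $H_\gamma\in C^0(\overline\Omega)$ which is harmonic in $\Omega\setminus\gamma$, equals $1$ on $\gamma$ and vanishes on $\partial\Omega$.
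\end{definition}

We write $\Omega^\pm$ for the components of $\Omega\setminus\gamma$, $H^\pm_\gamma$ for the restrictions of $H_\gamma$ to them, and $n$ for a unit normal field on $\gamma$. It is classical that there is a conformal map $\psi$ of $\Omega$ onto an annulus $\{R_2<|x|<R_1\}$ with $0<R_2<R_1<\infty$, see \cite[Chapter 6]{ahlfors}. This map singles out the relevant curve.

\begin{lemma}\label{lem free}
The harmonic measure of $\gamma=\{|\psi|=\sqrt{R_1R_2}\}$ satisfies the free boundary condition
\[
\partial_nH^+_\gamma+\partial_nH^-_\gamma=0\quad\mbox{on}\ \gamma.
\]
\end{lemma}

Our purpose is to give a new proof of the main result of \cite{kpv}.

\begin{theorem}\label{thm}
Let $\gamma$ be the curve of Lemma \ref{lem free}. There are an open set $\Lambda\subset(0,1)$ with $0\in\overline\Lambda$, and solutions $u_\lambda\in C^2(\overline\Omega)$ of \eqref{liu} for $\lambda\in\Lambda$, such that the following holds as $\lambda\to0$ in $\Lambda$.
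\begin{itemize}
\item[(i)] Uniformly in $\overline\Omega$, and in particular on compact subsets of $\Omega^\pm$,
\[
\frac{u_\lambda}{2\log\frac1\lambda}\longrightarrow H_\gamma.
\]
\item[(ii)] The solutions are maximal, and
\[
\frac{\lambda^2}{2\log\frac1\lambda}\int_\Omega e^{\,u_\lambda}\,dx\longrightarrow\frac{4\pi}{\log\sqrt{\frac{R_1}{R_2}}}.
\]
\end{itemize}
\end{theorem}

Taking any sequence $\lambda_n\to0$ in $\Lambda$ gives \cite[Theorem 1.1]{kpv}. The extension to an open set of parameters is also in \cite{kpv}, where the convergence in (i) is stated on compact subsets of $\Omega^\pm$.

Let us place the theorem among earlier results. Nagasaki and Suzuki \cite{ns1} showed that, along a subsequence, solutions of \eqref{liu} with $\lambda\to0$ tend to zero, blow up at finitely many points, or blow up at every point of $\Omega$. Solutions of the second kind were constructed by Weston \cite{weston} and Moseley \cite{moseley} for one bubble, and in \cite{bp,dkm,egp} for several. In an annulus there are radial solutions of the third kind \cite{ns2}, whose limit was studied by Gladiali and Grossi \cite{gg}. For general doubly connected domains Sourdis \cite{sourdis} built approximate solutions by matched asymptotics, and the free boundary problem is discussed further in \cite{kprv}. The proof of existence in \cite{kpv}, which is the only one known to us, glues a one dimensional bubble along $\gamma$ to harmonic functions in $\Omega^\pm$. It requires a resonant linear matching problem, a weighted theory for the operator linearized at the bubble, and a Lyapunov--Schmidt reduction with an unbounded number of modes.

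We work with exact solutions instead. By Liouville's formula \cite{liouville}, a holomorphic function on each side of $\gamma$ solves the equation there, and only the boundary condition and a matching condition on $\gamma$ remain. The resonance shows up when we integrate a Fourier series, and it costs two derivatives. The main point is Proposition \ref{prop match}, which replaces the matching condition by one in which each side acts on the other only through Fourier modes that decay exponentially on their way to $\gamma$. The loss of derivatives is then harmless, and the contraction mapping theorem applies directly. In particular, we never invert the linearization of \eqref{liu}.

Several ingredients are borrowed. The use of Liouville's formula and a conformal map to construct large solutions goes back to \cite{weston,moseley}, and multivalued functions of the kind used below appear in the work of Chou and Wan \cite{cw} on the punctured disc. The curve $\gamma$, the use of Fourier series in the annulus and the exclusion of resonant parameters are as in \cite{kpv}. Splitting a Laurent series in order to glue holomorphic functions is the classical device of the Cousin problem. What we believe to be new is the choice of unknowns in section \ref{sec ansatz}, together with Proposition \ref{prop match}.

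In section \ref{sec form} we reduce \eqref{liu} to conditions on two holomorphic functions. Section \ref{sec match} treats the matching condition and section \ref{sec lin} contains three elementary linear estimates. The fixed point argument and the proof of the theorem are in section \ref{sec nonlin}. Throughout, $C$ and the constants in $\mathcal O(\cdot)$ depend only on $\Omega$.

\section{The form of the solution}\label{sec form}

\subsection{Cylindrical coordinates and the free boundary}

Let $z=t+i\theta$ with $\theta\in\R/2\pi\Z$, and set
\[
L=\log\sqrt{\frac{R_1}{R_2}},\qquad \phi(z)=\psi^{-1}\big(\sqrt{R_1R_2}\,e^{\,z}\big),\qquad g=\log|\phi'|.
\]
Then $\phi$ maps the cylinder $\{|t|<L\}$ conformally onto $\Omega$. Regarded as a function on $\Omega$, the coordinate $t$ is harmonic and tends to $L$ on one boundary curve and to $-L$ on the other. By boundary regularity and Hopf's lemma \cite[Theorem 6.19 and Lemma 3.4]{gt}, it is smooth in $\overline\Omega$ and $\nabla t\neq0$ on $\partial\Omega$. By the Cauchy--Riemann equations $\phi$ therefore extends to a diffeomorphism of the closures, and the harmonic function $g$ is smooth for $|t|\le L$.

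In these coordinates
\begin{equation}\label{H}
\gamma=\{t=0\},\qquad H_\gamma=1-\frac{|t|}{L}.
\end{equation}
The two one-sided normal derivatives of this function on $\gamma$ are opposite, which proves Lemma \ref{lem free}.

\subsection{Function spaces}

For a compact interval $I\subset[-L,L]$ and $s\in\{0,2\}$, let $W^s(I)$ be the space of series $X=\sum_{k\in\Z}X_ke^{\,kz}$ with complex coefficients such that
\[
\|X\|_{W^s(I)}=\sum_{k\in\Z}(1+|k|)^s\,|X_k|\,\max_{t\in I}e^{\,kt}<\infty.
\]
The weight is submultiplicative in $k$, so $W^s(I)$ is a commutative Banach algebra. Its elements are of class $C^s$ on $\{t\in I\}$ and holomorphic in the interior, and their derivatives of order at most $s$ are bounded by the norm. Restriction to a smaller interval does not increase the norm. We will mostly use
\[
I_+=[0,L],\qquad I_-=[-L,0].
\]
We also allow $I$ to be a single point $t_0$, and then write $W^s(t_0)$. This is the space of functions $b=\sum\hat b(k)e^{\,ik\theta}$ on the circle $\{t=t_0\}$, with norm $\sum(1+|k|)^s|\hat b(k)|$. It contains all smooth functions, and complex conjugation is an isometry of it.

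\subsection{Exact solutions on the two sides of $\gamma$}\label{sec ansatz}

In place of $\lambda$ we use a large parameter $a>0$, which will always satisfy the nonresonance condition
\begin{equation}\label{nonres}
\dist(a,\Z)\ge\frac14.
\end{equation}
The operators
\[
T_\pm X=\sum_{k\in\Z}\frac{a}{a\mp k}\,X_ke^{\,kz}
\]
then have norm at most $4a$ on each $W^s(I)$.

Our unknowns are two functions $X_\pm\in W^2(I_\pm)$ and a number $c\in\R$. We associate with them
\begin{equation}\label{def f}
f_\pm=e^{\,\mp az}\,T_\pm\big(e^{\,X_\pm}\big),\qquad \lambda=\sqrt8\,a\,e^{\,c-aL}.
\end{equation}
Termwise differentiation gives
\begin{equation}\label{fprime}
f_\pm'=\mp a\,e^{\,\mp az+X_\pm}\neq0.
\end{equation}
When $\theta$ increases by $2\pi$, the function $f_\pm$ is multiplied by $e^{\,\mp2\pi ia}$. Thus $|f_\pm|$ and $|f'_\pm|$ are single valued on $\{t\in I_\pm\}$, and so is $f_+f_-$ on $\{t=0\}$.

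\begin{lemma}\label{lem exact}
Suppose that
\begin{align}
f_+f_-&=1&&\mbox{on}\ \{t=0\},\label{match}\\
\re X_\pm&=c+g+\log(1+|f_\pm|^2)&&\mbox{on}\ \{t=\pm L\}.\label{bdry}
\end{align}
Then the formula
\begin{equation}\label{def u}
u\circ\phi=2a(L-|t|)+2\big[\re X_\pm-c-g-\log(1+|f_\pm|^2)\big],\qquad t\in I_\pm,
\end{equation}
defines a solution $u\in C^2(\overline\Omega)$ of \eqref{liu}.
\end{lemma}

\begin{proof}
For a holomorphic function $f$ with $f'\ne0$ put
\[
V(f)=\log\frac{8|f'|^2}{(1+|f|^2)^2}.
\]
Since $\log|f'|$ is harmonic and $\Delta\log(1+|f|^2)=4|f'|^2(1+|f|^2)^{-2}$, we have Liouville's identity $\Delta V(f)+e^{\,V(f)}=0$. Also $V(1/f)=V(f)$ where $f\neq0$. By \eqref{match} and Morera's theorem, $f_-$ and $1/f_+$ form one holomorphic function near each point of $\{t=0\}$. Hence $V(f_-)$ and $V(f_+)$ form one function $v$, which is $C^2$ for $|t|\le L$ and solves $\Delta v+e^{\,v}=0$.

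By \eqref{def f} and \eqref{fprime}, formula \eqref{def u} says that $u\circ\phi=v-2\log\lambda-2g$. As $g$ is harmonic,
\[
(\Delta u)\circ\phi=e^{\,-2g}\Delta v=-e^{\,v-2g}=-\lambda^2e^{\,u\circ\phi}.
\]
Finally, \eqref{bdry} says that $u=0$ on $\partial\Omega$.
\end{proof}

\section{The matching problem}\label{sec match}

We now put \eqref{match} in a form suited to iteration. Define
\begin{equation}\label{def rho}
r_\pm=e^{\,-X_\pm}\,(T_\pm-1)\big(e^{\,X_\pm}\big)\in W^2(I_\pm),\qquad \rho_\pm=\log(1+r_\pm).
\end{equation}
In this section we assume that
\begin{equation}\label{r small}
\|r_\pm\|_{W^0(I_\pm)}\le\frac12,
\end{equation}
and the logarithm is given by its power series. Then $\rho_\pm$ belongs to $W^0(I_\pm)$, it is of class $C^2$ because $r_\pm$ is, and $|\rho_\pm|\le1$. Moreover
\begin{equation}\label{f exp}
f_\pm=e^{\,\mp az+X_\pm+\rho_\pm}.
\end{equation}
Thus \eqref{match} holds if $X_++X_-+\rho_++\rho_-=0$ on $\{t=0\}$. When this is so we have $f_+'/f_+=-f_-'/f_-$, and hence $\rho_+=\rho_-$ there. This suggests replacing each Fourier mode of $\rho_++\rho_-$ by that of $2\rho_+$ or that of $2\rho_-$, whichever is easier to estimate. Let
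\[
P_+X=\sum_{k>0}X_ke^{\,kz},\qquad P_-X=\sum_{k\le0}X_ke^{\,kz}.
\]

\begin{proposition}\label{prop match}
Assume \eqref{r small} and
\begin{equation}\label{match 2}
X_++X_-+2P_+\rho_++2P_-\rho_-=0\quad\mbox{on}\ \{t=0\}.
\end{equation}
Then \eqref{match} holds.
\end{proposition}

\begin{proof}
On the circle $\{t=0\}$ consider the $C^2$ functions
\[
E=X_++X_-+\rho_++\rho_-,\qquad D=\rho_--\rho_+.
\]
By \eqref{match 2} we have $E=P_+D-P_-D$, so $E'=-i\partial_\theta E$ has Fourier coefficients $|k|D_k$. Parseval's identity gives
\begin{equation}\label{parseval}
\int_0^{2\pi}E'\,\overline D\,d\theta=2\pi\sum_{k\in\Z}|k|\,|D_k|^2\ge0.
\end{equation}
On the other hand, differentiating \eqref{f exp} and comparing with \eqref{fprime} we find $(X_\pm+\rho_\pm)'=\pm a(1-e^{\,-\rho_\pm})$. The sum of these two identities is
\[
E'=a\big(e^{\,-\rho_-}-e^{\,-\rho_+}\big)=-a\,m\,D,\qquad m=\int_0^1e^{\,-(1-\tau)\rho_+-\tau\rho_-}\,d\tau.
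\]
Since $|\rho_\pm|\le1<\frac\pi2$, we have $\re m>0$. The real part of \eqref{parseval} now reads $-a\int_0^{2\pi}(\re m)|D|^2\,d\theta\ge0$, which forces $D=0$. Therefore $E=0$ and $f_+f_-=e^{\,E}=1$.
\end{proof}

\section{The linear estimates}\label{sec lin}

The first lemma says that $T_\pm$ is close to the identity if we give up two derivatives. The second says that the projections $P_\pm$ return these derivatives on the opposite half of the cylinder.

\begin{lemma}\label{lem T}
Under \eqref{nonres} we have $\|(T_\pm-1)X\|_{W^0(I)}\le\frac4a\|X\|_{W^2(I)}$.
\end{lemma}

\begin{proof}
Since $a\le|a\mp k|+|k|$ and $|a\mp k|\ge\frac14$,
\[
\left|\frac{a}{a\mp k}-1\right|=\frac{|k|}{a}\cdot\frac{a}{|a\mp k|}\le\frac{|k|(1+4|k|)}{a}\le\frac4a(1+|k|)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem P}
We have $\|P_\pm X\|_{W^2(I_\mp)}\le C\|X\|_{W^0(I_\pm)}$.
\end{lemma}

\begin{proof}
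If $\pm k\ge0$, the coefficient $X_k$ has weight $(1+|k|)^2$ on the left and weight $e^{\,|k|L}$ on the right.
\end{proof}

The third lemma solves a Dirichlet problem for the real part of a holomorphic function. The constant $c$ makes up for the fact that the harmonic function $t$ has no single valued conjugate.

\begin{lemma}\label{lem dir}
There is a bounded, real linear map which assigns to real valued functions $b_\pm\in W^2(\pm L)$ a pair $(Y,c)\in W^2([-L,L])\times\R$ such that
\[
\pm\re Y=c+b_\pm\quad\mbox{on}\ \{t=\pm L\}.
\]
\end{lemma}

\begin{proof}
Set
\[
c=-\frac{\hat b_+(0)+\hat b_-(0)}2,\qquad Y_0=\frac{\hat b_+(0)-\hat b_-(0)}2,\qquad
Y_k=\frac{e^{\,kL}\,\hat b_+(k)+e^{\,-kL}\,\hat b_-(k)}{\sinh 2kL}\quad(k\neq0).
\]
Then $e^{\,|k|L}|Y_k|\le C(|\hat b_+(k)|+|\hat b_-(k)|)$, which gives the bound. For fixed $t$ the $k$-th Fourier coefficient of $\re Y$ is $\frac12(Y_ke^{\,kt}+\overline{Y_{-k}}\,e^{\,-kt})$. Because $b_\pm$ are real, at $t=\pm L$ this equals $\pm\hat b_\pm(k)$ for $k\ne0$, and $\pm(c+\hat b_\pm(0))$ for $k=0$.
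\end{proof}

\section{The nonlinear problem and the proof of Theorem \ref{thm}}\label{sec nonlin}

\subsection{Definition of the fixed point map}

Let $(Y^0,c^0)$ be the pair which Lemma \ref{lem dir} assigns to $b_\pm=g|_{t=\pm L}$. Let $\mathcal B$ be the closed ball of radius $1$ about $(Y^0,-Y^0)$ in $W^2(I_+)\times W^2(I_-)$. Note that $\mathcal B$ does not depend on $a$. For $(X_+,X_-)\in\mathcal B$ define $f_\pm$ and $\rho_\pm$ by \eqref{def f} and \eqref{def rho}; we check below that \eqref{r small} holds when $a$ is large. Put
\[
S_\pm=2P_\mp\rho_\mp\in W^2(I_\pm),\qquad N_\pm=\big[\log(1+|f_\pm|^2)+\re S_\pm\big]\big|_{t=\pm L}.
\]
Let $(Y,c)$ be the pair which Lemma \ref{lem dir} assigns to $b_\pm=g|_{t=\pm L}+N_\pm$, and set
\[
\mathfrak F(X_+,X_-)=(Y-S_+,\,-Y-S_-).
\]
At a fixed point we have $X_\pm=\pm Y-S_\pm$. Adding these two equations on $\{t=0\}$ gives \eqref{match 2}, and taking their real parts on $\{t=\pm L\}$ gives \eqref{bdry}. By Proposition \ref{prop match} and Lemma \ref{lem exact}, a fixed point of $\mathfrak F$ yields a solution of \eqref{liu}.

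\subsection{The contraction estimate}

\begin{lemma}\label{lem fix}
For all large $a$ satisfying \eqref{nonres}, condition \eqref{r small} holds on $\mathcal B$, and $\mathfrak F$ maps $\mathcal B$ into itself with Lipschitz constant at most $\frac12$. Moreover $c=c^0+\mathcal O(1/a)$ on $\mathcal B$.
\end{lemma}

\begin{proof}
Call a function of $(X_+,X_-)\in\mathcal B$ with values in a Banach space \emph{small} if both its norm and its Lipschitz constant are $\mathcal O(1/a)$. In a commutative Banach algebra the exponential is bounded and Lipschitz on bounded sets, and the product of a small function with a uniformly bounded, uniformly Lipschitz one is small. Also, $\log(1+w)$ vanishes at $w=0$ and is $2$-Lipschitz for $\|w\|\le\frac12$, so it is small whenever $w$ is.

It follows from Lemma \ref{lem T} that $r_\pm$ is small in $W^0(I_\pm)$. Hence \eqref{r small} holds for large $a$, and $\rho_\pm$ is small in $W^0(I_\pm)$. By Lemma \ref{lem P}, $S_\pm$ is small in $W^2(I_\pm)$.

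On $\{t=\pm L\}$ we have $|f_\pm|^2=w_\pm\overline{w_\pm}$, where $w_\pm=e^{\,-aL}\,T_\pm(e^{\,X_\pm})$. The operator $e^{\,-aL}T_\pm$ has norm at most $4ae^{\,-aL}\le C/a$, so $w_\pm$ is small in $W^2(\pm L)$. Therefore $N_\pm$ is small in $W^2(\pm L)$.

By Lemma \ref{lem dir}, $Y-Y^0$ and $c-c^0$ are small. Thus $\mathfrak F-(Y^0,-Y^0)$ is small, and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}

For each large $a$ satisfying \eqref{nonres}, the contraction mapping theorem gives a unique fixed point of $\mathfrak F$ in $\mathcal B$. Formula \eqref{def u} then gives a solution $u$ of \eqref{liu}, with $\lambda=\lambda(a)$ as in \eqref{def f}. By Lemma \ref{lem fix},
\begin{equation}\label{lambda a}
\log\frac1{\lambda(a)}=aL-\log(\sqrt8\,a)-c^0+\mathcal O(1/a).
\end{equation}
In particular $\lambda(a)\to0$ if and only if $a\to\infty$, and then $\frac1{aL}\log\frac1\lambda\to1$.

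The functions $X_\pm$, $X_\pm'$ and $\rho_\pm$ are bounded independently of $a$. By \eqref{f exp} and \eqref{fprime} we have
\[
|f_\pm|\le Ce^{\,-a|t|},\qquad |f_\pm'|\le Cae^{\,-a|t|},\qquad t\in I_\pm.
\]
Hence the bracket in \eqref{def u} is $\mathcal O(1)$ everywhere, and its gradient is $\mathcal O(1)$ on $\{t=\pm L\}$. The first fact and \eqref{H} give
\begin{equation}\label{asy u}
u=2aL\,H_\gamma+\mathcal O(1)\quad\mbox{uniformly in}\ \overline\Omega.
\end{equation}
The second fact and the divergence theorem on the cylinder give
\begin{equation}\label{asy mass}
\lambda^2\int_\Omega e^{\,u}\,dx=-\int_\Omega\Delta u\,dx=-\int_0^{2\pi}\big[\partial_t(u\circ\phi)\big]_{t=-L}^{t=L}\,d\theta=8\pi a+\mathcal O(1).
\end{equation}
Dividing \eqref{asy u} and \eqref{asy mass} by $2\log\frac1\lambda$ and letting $a\to\infty$, we obtain the limits $H_\gamma$ and $4\pi/L$. These are (i) and (ii). In particular they hold along the sequence $\lambda(j+\frac12)$, $j\to\infty$.

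It remains to find the open set $\Lambda$. Let $j$ be a large integer and $J_j=[j+\frac14,j+\frac34]$. The derivative of $a/(a\mp k)$ with respect to $a$ has modulus $|k|/(a\mp k)^2$, which is bounded for $k\in\Z$ and $a\in J_j$. So $T_\pm$ depends continuously on $a\in J_j$ in the operator norm, and $\mathfrak F$ and $c$ are continuous on $J_j\times\mathcal B$. The contraction being uniform, the fixed point and $\lambda(a)$ are continuous on $J_j$. By \eqref{lambda a},
\[
\frac{\lambda(j+\frac34)}{\lambda(j+\frac14)}\longrightarrow e^{\,-L/2}<1\quad\mbox{as}\ j\to\infty.
\]
Thus for large $j$ the set $\lambda(J_j)\subset(0,1)$ is an interval with nonempty interior. Let $\Lambda$ be the union of these interiors; then $0\in\overline\Lambda$. For $\lambda\in\Lambda$ choose any $a$ with $\lambda(a)=\lambda$, and let $u_\lambda$ be the corresponding solution. Theorem \ref{thm} is proved. \qed

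\begin{remark}
The one dimensional bubble of \cite{kpv} can be read off from the construction. The function $F$ equal to $\mp\log|f_\pm|$ for $t\in I_\pm$ is harmonic in $\Omega$ and satisfies $F=at+\mathcal O(1)$. In terms of $F$, Liouville's formula is the exact identity $\lambda^2e^{\,u}=2|\nabla F|^2\sech^2F$.
\end{remark}

\end{document}
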